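\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\backslash}
\newcommand{\ds}{\delta_Y}
\newcommand{\sY}{\mathsf s_Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\op}{\operatorname}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\Vol}{\op{Vol}}
\newcommand{\core}{\op{core}}
\newcommand{\inj}{\op{inj}}
\newcommand{\area}{\op{area}}
\newcommand{\tarea}{\op{area}_t}
\newcommand{\tr}{\op{tr}}
\renewcommand{\Re}{\op{Re}}

\begin{document}

\title[Isolation of geodesic planes]{A short proof of the isolation of geodesic planes in a hyperbolic $3$-manifold}
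\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mohammadi and Oh on the quantitative isolation of closed $\PSL_2(\br)$-orbits in the frame bundle of a geometrically finite hyperbolic $3$-manifold. A first exit argument replaces the Margulis function and the ergodic theorems. It improves the constants and, in the absence of cusps, reaches the endpoint exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G:=\PSL_2(\bc)$ and $H:=\PSL_2(\br)$, and let $M=\Gamma\ba\bH^3$ be the hyperbolic $3$-manifold defined by a torsion-free discrete subgroup $\Gamma<G$. Its oriented frame bundle is $X:=\Gamma\ba G$, and the base point map $\pi:X\to M$ takes closed $H$-orbits to properly immersed geodesic planes. For geometrically finite $M$, Mohammadi and Oh \cite{MO} estimated how closely, and how often, one closed $H$-orbit can approach another. The aim of this paper is to give a short proof of their theorem.

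We give $G$ a left invariant Riemannian metric lying over the hyperbolic metric, and write $d$ for all the resulting distances. The closed $\e$-neighborhood of a set $S$ is $B(S,\e)$. The notation $A\ll B$ means $A\le CB$, where $C$ depends only on $\Gamma$ and the metric.

\medskip
\noindent{\bf Compact manifolds.}
The first result of this kind is due to Margulis (see \cite[Thm.~1.1]{MO}). For compact $M$ and $1/3\le s<1$, he showed that distinct compact $H$-orbits $Y,Z$ satisfy
\[
d(Y,Z)\gg_s(\Vol Y\cdot\Vol Z)^{-1/s}\quad\text{and}\quad m_Y(Y\cap B(Z,\e))\ll_s\e^s\Vol Z,
\]
where $m_Y$ is the $H$-invariant probability measure on $Y$. His constants degenerate as $s\to1$. Our argument allows $s=1$.

\begin{thm}\label{cpt}
If $M$ is compact, then for all compact $H$-orbits $Y\ne Z$ and all $\e>0$,
\[
d(Y,Z)\gg(\Vol Y\cdot\Vol Z)^{-1}\quad\text{and}\quad m_Y(Y\cap B(Z,\e))\ll\e\Vol Z.
\]
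\end{thm}

An isolation estimate with a small exponent was obtained for arithmetic quotients by Einsiedler, Margulis and Venkatesh \cite{EMV}, using a uniform spectral gap. Margulis' proof instead uses a function of the type introduced in \cite{EMM}, now called a Margulis function. The same method underlies \cite{MO} and the work of Sanchez and Seong \cite{SS} on lattices in semisimple groups.

\medskip
\noindent{\bf Geometrically finite manifolds.}
From now on $M$ is geometrically finite, with limit set $\Lambda$ and convex core $\core M$. Let $X_0\subset X$ be the set of frames whose geodesics have both endpoints in $\Lambda$, and put $X_\e:=\{x\in X_0:\inj\pi(x)\ge\e\}$, where $\inj$ is the injectivity radius.

We identify a closed orbit $Y=y_0H$ with $\Delta_Y\ba H$, where $\Delta_Y=\op{Stab}_H(y_0)$. It is \emph{non-elementary} if $\Delta_Y$ is not virtually cyclic. The surface $S_Y=\Delta_Y\ba\bH^2$ is geometrically finite \cite[Thm.~4.7]{OS}, so a non-elementary $Y$ carries a Bowen-Margulis-Sullivan probability measure $m_Y$ \cite{Su}. Let $\Lambda_Y$, $\delta(Y)$ and $\{\nu_p:p\in\bH^2\}$ be the limit set, critical exponent and Patterson-Sullivan density of $\Delta_Y$. We write $B_Y(y,\e)=yB_H(\e)$ for the ball in the induced Riemannian metric of $Y$, where $B_H(\e)$ is the $\e$-ball about the identity in $H$.

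\begin{Def}[The invariants of \cite{MO}]\label{inv}
\leavevmode
\begin{enumerate}
\item The \emph{modified critical exponent} $\ds\in(0,1]$ equals $2\delta(Y)-1$ if $S_Y$ has a cusp, and $\delta(Y)$ if not.
\item The \emph{tight area} is $\tarea Y:=\area(\pi(Y)\cap\mathcal N(\core M))$, where $\mathcal N(\core M):=\bigcup_{q\in\core M}B(q,\inj q)$.
\item The \emph{shadow constant} $\sY$ is the least number such that
\begin{equation}\label{shadow}
\nu_p(B_p(\xi,\ell))\le(\sY\ell)^{\ds}\,\nu_p(B_p(\xi,1/2))
\end{equation}
whenever $0<\ell\le1/2$ and $p$ lies on a geodesic joining $\xi\in\Lambda_Y$ to another point of $\Lambda_Y$. Here $B_p(\xi,\ell)\subset\partial\bH^2$ is the closed ball for the Gromov metric at $p$, which is the sine of half the visual angle.
\end{enumerate}
\end{Def}

Taking $\ell=1/2$ shows that $\sY\ge2$. The following is the main theorem of \cite{MO}. There the exponents $3$ and $2$ are unspecified constants depending on $\Gamma$.

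\begin{thm}[{Mohammadi-Oh \cite[Thm.~1.5]{MO}}]\label{main}
Let $Y\ne Z$ be non-elementary closed $H$-orbits and let $\ds/3\le s<\ds$. Put
\[
\alpha_{Y,s}:=\Big(\frac{\sY}{\ds-s}\Big)^{1/(\ds-s)}\quad\text{and}\quad v_{Y,\e}:=\inf_{y\in Y\cap X_\e}m_Y(B_Y(y,\e)).
\]
Then for all $0<\e\le1$,
\begin{enumerate}
\item $d(Y\cap X_\e,Z)\gg\alpha_{Y,s}^{-3/s}\,(v_{Y,\e}/\tarea Z)^{1/s}$;
\item $m_Y(Y\cap B(Z,\e))\ll\alpha_{Y,s}^{2}\,\e^s\,\tarea Z$.
\end{enumerate}
\end{thm}

We deduce both theorems from the following estimate, whose constant grows only linearly in $1/(\ds-s)$.

\begin{thm}\label{sharp}
There is a compact set $Q\subset\mathcal N(\core M)$ with the following property. Let $Y\ne Z$ be non-elementary closed $H$-orbits, and put $\tau_Z:=\area(\pi(Z)\cap Q)$. Then for all $0<s<\ds$ and $\e>0$,
\[
m_Y(Y\cap B(Z,\e))\ll\frac{\sY^2}{s(\ds-s)}\,\e^s\,\tau_Z.
\]
If $M$ is convex cocompact, then also
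$m_Y(Y\cap B(Z,\e))\ll\ds^{-1}\sY\,\e^{\ds}\,\tau_Z$.
\end{thm}

Clearly $\tau_Z\le\tarea Z$, and $\tau_Z$ is finite because $\pi(Z)$ is properly immersed.

\medskip
\noindent{\bf Discussion on the proof.}
Suppose first that $M$ has no cusps. Each sheet of $Z$ near $y\in Y$ is described by a short vector $v$ in the three-dimensional representation of $H$. If $\|v\|\le\e$, we run the geodesic flow backwards until the first integer time $n$ at which $v$ reaches a fixed size. Since $m_Y$ is invariant under the flow, it suffices to estimate, for each $n$, the probability that a sheet of that fixed size shrinks to size $\e$ in time $n$. This requires $e^{-n}\ll\e$. It also requires a certain quadratic polynomial on the expanding horocycle to be at most $\e e^{-n}$, which has probability $\ll\sY(\e e^{-n})^{s/2}$. There are $\ll\tau_Z$ sheets to consider, and the theorem comes down to the geometric series
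\[
\sum_{n:\,e^{-n}\ll\e}(\e e^{-n})^{s/2}\ll\e^s/s.
\]
When there are cusps, we stop instead when $\|v\|$ is comparable to the reciprocal of the height $\omega$. This costs a factor $\int\omega^s\,dm_Y$, which is bounded by the same argument with horoballs in place of sheets.

This first exit lemma (Proposition \ref{exit}) replaces the contraction estimates, the Margulis function, the iteration of Markov operators and the ergodic theorems of \cite[\S\S5, 7, 9]{MO}. We use only the flow invariance and the product structure of $m_Y$. The uniform shadow lemma of \cite[\S4]{MO} is not needed either, as we work directly from \eqref{shadow}.

No result of \cite{MO} is assumed, but we take three ideas from that paper: describing sheets and horoballs by vectors, applying the shadow constant to sublevel sets of a quadratic polynomial, and counting sheets after a return to a compact set. Comparing small and large neighborhoods through polynomial sublevel sets goes back to the non-divergence and linearization methods of Dani and Margulis \cite{DM}; see \cite{KLW} for fractal measures. Decomposing an invariant measure by a hitting time is the classical device behind Kac's formula. The measure of cusp neighborhoods has been estimated before, e.g.\ in \cite{Su,DOP,KO}. Lemma \ref{avg}(1) is an instance of the mass transport principle (cf.\ \cite{BLPS}).

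\medskip
\noindent{\bf Organization.}
Notation is set up in \S\ref{s:not}. In \S\ref{s:horo} we express $m_Y$ as an average of measures on horocyclic arcs, and in \S\ref{s:exit} we prove the first exit lemma. We apply it to the height function in \S\ref{s:height}, count sheets in \S\ref{s:sheets}, and prove the three theorems in \S\ref{s:final}.

\section{Notation and preliminaries}\label{s:not}
In this section, we describe planes and horoballs by Hermitian matrices.

We use the upper half-space $\bH^3=\bc\times\br_{>0}$, with base point $o=(0,1)$ and with $\bH^2=\br\times\br_{>0}$. For $g\in G$, put $[g]=\Gamma g$, $g^+=g(\infty)$, $g^-=g(0)$ and $|g|:=e^{d(o,go)}$. Thus $X_0=\{[g]:g^\pm\in\Lambda\}$, and $|g|=|g^{-1}|$ is the square of the operator norm of $g$. Let
\[
a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad u_r=\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad U=\{u_r:r\in\br\}.
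\]
Then $|a_t|=e^{|t|}$, and $|u_r|\le3$ for $|r|\le1$.

The group $G$ acts on the right on Hermitian $2\times2$ matrices by $w\cdot g:=g^*wg$. For the Hilbert-Schmidt norm,
\begin{equation}\label{norm}
|g|^{-1}\|w\|\le\|w\cdot g\|\le|g|\,\|w\|.
\end{equation}
Let $V$ be the space of real symmetric matrices. The entrywise real part $w\mapsto\Re w\in V$ preserves the trace and commutes with the action of $H$.

\subsection*{Planes}
Let $w_0=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$. Its stabilizer in $G$ is $H$, and the kernel of $\Re$ is $\br w_0$. If $w=w_0\cdot g^{-1}$, then $\det w=-1$, and the plane $g\bH^2$ is bounded by the circle $\{z_1/z_2:z\in\bc^2-\{0\},\ z^*wz=0\}$. We have
\begin{equation}\label{plane}
d(o,g\bH^2)\le\sinh d(o,g\bH^2)=\tfrac12|\tr w|\le\|\Re w\|.
\end{equation}
To check the equality, rotate about $o$ so that $w=\op{diag}(e^{-t},-e^{t})$. The plane is then the hemisphere of radius $e^t$ centered at $0$.

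\subsection*{Horoballs}
Every open horoball has the form $\{go:\tr(b\cdot g)<1\}$ for a unique positive semidefinite matrix $b$ of rank one, and a point $go$ in it lies at distance $-\log\tr(b\cdot g)$ from its boundary. Indeed, for $b=\op{diag}(0,1)$ the Euclidean height of $go$ is $1/\tr(b\cdot g)$, and the general case follows by translation.

As $M$ is geometrically finite, there is a countable $\Gamma$-invariant family of pairwise disjoint open horoballs such that removing their images from $\core M$ leaves a compact set $K$ \cite{Bow}. We fix such a family, empty if $M$ is convex cocompact, and let $\cB$ be the corresponding $\Gamma$-invariant set of matrices. Choose $0<\eta\le1$ with $\inj\ge2\eta$ on $K$. The compact set in Theorem \ref{sharp} will be
\[
Q:=B(K,2\eta)\subset\mathcal N(\core M).
\]

\section{Measures on horocycles}\label{s:horo}
In this section, we prove the two properties of $m_Y$ which will be used along with its invariance under $\{a_t\}$.

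For the rest of the paper, fix a non-elementary closed orbit $Y=y_0H$, and set $Y_0:=\{y_0h:h\in H,\ h^\pm\in\Lambda_Y\}$. If $y_0=[g_0]$, then $g_0\Lambda_Y\subset\Lambda$, so $Y_0\subset X_0$. We assume $\sY<\infty$, since otherwise there is nothing to prove; in fact this always holds (Remark \ref{finite}). By \eqref{shadow}, the measures $\nu_p$ then have no atoms.

We recall the definition of $m_Y$. Let $\beta_\xi(p,q)=\lim_{z\to\xi}(d(p,z)-d(q,z))$. The measures $\nu_p$ have support $\Lambda_Y$, and satisfy $\gamma_*\nu_p=\nu_{\gamma p}$ for $\gamma\in\Delta_Y$ and $d\nu_q(\xi)=e^{\delta(Y)\beta_\xi(p,q)}d\nu_p(\xi)$. Each coset $L\in H/U$ is parametrized by $h\mapsto h^+$, and carries the measure
\[
d\mu_L(h)=e^{\delta(Y)\beta_{h^+}(p,ho)}\,d\nu_p(h^+),
\]
which does not depend on $p$. The cosets $hU$ themselves are parametrized by $h^-$ and $t=\beta_{h^-}(o,ho)$. The measure
\begin{equation}\label{bms}
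\tilde m=\int_{H/U}\mu_L\,d\sigma(L),\qquad\text{where }d\sigma=e^{\delta(Y)t}\,d\nu_o(h^-)\,dt,
\end{equation}
is invariant under $\Delta_Y$ on the left and $\{a_t\}$ on the right. With a suitable normalization of $\nu_o$, it induces the probability measure $m_Y$, and $m_Y(Y_0)=1$.

For $y=y_0h$, let $\mu_y$ be the measure on $\br$ corresponding to $\mu_{hU}$ under $r\mapsto hu_r$. It depends only on $y$, and $\mu_{yu_r}(J)=\mu_y(r+J)$. If $y\in Y_0$, its support is $\{r:yu_r\in Y_0\}$.

Take $p=ho$. The Gromov distance at $p$ from $h^+$ to $(hu_r)^+$ is $|r|/\sqrt{1+r^2}$, and $d\mu_y(r)=(1+r^2)^{\delta(Y)}d\nu_p((hu_r)^+)$. Hence
\begin{equation}\label{compare}
\tfrac12\mu_y[-\ell,\ell]\le\nu_p(B_p(h^+,\ell))\le\mu_y[-2\ell,2\ell]\qquad\text{for }0<\ell\le1/2.
\end{equation}

For $y\in Y_0$, define a measure $\lambda_y$ on $[-1,1]$ by
\[
d\lambda_y(r):=\frac{d\mu_y(r)}{\mu_{yu_r}[-1,1]}.
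\]
The denominator is positive on the support of $\mu_y$. Normalizing at $yu_r$, rather than at $y$, makes the formula in (1) below exact.

\begin{lem}\label{avg}
\leavevmode
\begin{enumerate}
\item For every Borel set $E\subset Y$,
\[
m_Y(E)=\int_{Y_0}\lambda_y\{r:yu_r\in E\}\,dm_Y(y).
\]
\item Let $y\in Y_0$, $0<s\le\ds$ and $\ell>0$. Every interval $J\subset[-1,1]$ of length at most $\ell$ satisfies $\lambda_y(J)\le4\sY\ell^s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Give the set of pairs $\{(h,hu_r):h\in H,\ |r|\le1\}$ the measure $d\mu_{y_0h}(r)\,d\tilde m(h)$. It is invariant under the diagonal action of $\Delta_Y$. By \eqref{bms}, it is the restriction of $\int\mu_L\otimes\mu_L\,d\sigma(L)$, so it is also invariant under exchanging the two entries. Consider the $\Delta_Y$-invariant function
\[
(h,h')\mapsto\mathbf 1_E(y_0h')/\mu_{y_0h'}[-1,1].
\]
If $\mathcal F\subset H$ is a Borel fundamental domain for $\Delta_Y$, then $\{h'\in\mathcal F\}$ and $\{h\in\mathcal F\}$ are both fundamental domains for the diagonal action. The integrals of the function over them are therefore equal. By the symmetry, the first is $m_Y(E)$. The second is the right side of (1).

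(2) Suppose first that $\ell\le1$. For every $y'\in Y_0$,
\[
\mu_{y'}[-\ell,\ell]\le2(\sY\ell)^s\mu_{y'}[-1,1].
\]
This is trivial if $\sY\ell>1$, and follows from \eqref{shadow} and \eqref{compare} otherwise. Taking $y'=yu_r$ with $r\in J\cap\op{supp}\mu_y$, we get $\mu_y(J)\le2\sY\ell^s\mu_{yu_r}[-1,1]$. Hence $\lambda_y(J)\le2\sY\ell^s$. If $\ell>1$, apply the case $\ell=1$ to the two halves of $J$.
\end{proof}

\begin{rmk}\label{finite}
The finiteness of $\sY$, established in \cite[\S4]{MO}, can be seen as follows. Let $D(y)$ be the distance in $S_Y$ from the base point of $y$ to a fixed point. Sullivan's shadow lemma, in the form of \cite[Prop.~5.1]{MS}, says that for $y\in Y_0$ and $\ell>0$ the ratio of $\mu_y[-\ell,\ell]$ to
$\ell^{\delta(Y)}e^{(1-\delta(Y))D(ya_{-\log\ell})}$
lies between two positive constants depending on $Y$. Now $D$ is $1$-Lipschitz along the flow, and is bounded on $Y_0$ if $S_Y$ has no cusp. So $\mu_y[-2\ell,2\ell]\le C_Y\ell^{\ds}\mu_y[-\frac12,\frac12]$ for $\ell\le1/2$, and \eqref{compare} gives $\sY<\infty$.
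\end{rmk}

\section{First exit lemma}\label{s:exit}
The goal of this section is Proposition \ref{exit}, which is the main step of the proof.

\begin{lem}\label{quad}
Let $v=(v_{ij})\in V-\{0\}$, $t\in\br$ and $\e>0$. The set of $r\in[-1,1]$ with $\|v\cdot u_ra_t\|\le\e$ is covered by two intervals of length $\ll(\e e^{-t}/\|v\|)^{1/2}$.
\end{lem}

\begin{proof}
The upper left entry of $v\cdot u_ra_t$ is $e^tq(r)$, where $q(r)=v_{11}+2v_{12}r+v_{22}r^2$. The set $\{r\in[-1,1]:|q(r)|\le\e e^{-t}\}$ is a union of at most two intervals. If one of them has length $\ell>0$, then Lagrange interpolation at its endpoints and midpoint shows that all coefficients of $q$ are $\ll\e e^{-t}\ell^{-2}$ in absolute value. Thus $\|v\|\ll\e e^{-t}\ell^{-2}$.
\end{proof}

An \emph{equivariant family} $\cV$ assigns to each $y\in Y$ a countable set $\cV(y)\subset V-\{0\}$, in such a way that $\cV(yh)=\cV(y)\cdot h$ for all $h\in H$. We put
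\[
Y(\cV,\e):=\{y\in Y:\|v\|\le\e\text{ for some }v\in\cV(y)\}.
\]

\begin{prop}[First exit lemma]\label{exit}
Let $\cV$ be an equivariant family, and let $\phi:Y\to[1,\infty)$ satisfy $\phi(yh)\le|h|\,\phi(y)$ for all $y\in Y$ and $h\in H$. Suppose that for some $N\ge1$,
\begin{equation}\label{few}
\#\{v\in\cV(y):\|v\|\,\phi(y)<1\}\le N\qquad\text{for all }y\in Y_0.
\end{equation}
Then for all $0<s\le\ds$ and $\e>0$,
\[
m_Y(Y(\cV,\e))\ll\frac{N\sY}{s}\,\e^s\int\phi^s\,dm_Y.
\]
\end{prop}

\begin{proof}
Let $\kappa=1/100$, so that $9e^2\kappa<1$. Put $E_0:=\{y\in Y:\e\phi(y)\ge\kappa\}$. For $n\ge1$, let $E_n$ be the set of $y\in Y$ for which some $v\in\cV(y)$ satisfies
\begin{equation}\label{En}
\kappa\le\|v\|\,\phi(y)\le e^2\kappa\qquad\text{and}\qquad\|v\cdot a_n\|\le\e.
\end{equation}
These sets are Borel, as $\phi$ is continuous and $\cV(y_0)$ is countable.

\medskip
\noindent{\bf Claim A.} $m_Y(Y(\cV,\e))\le\sum_{n\ge0}m_Y(E_n)$.

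For $v\in\cV(y_0)$, the entry $(v\cdot h)_{22}$ is the value of the nonzero quadratic form $v$ on the second column of $h$, so it vanishes for at most two values of $h^-$. Since $\nu_o$ has no atoms, \eqref{bms} shows that for almost every $y$, all $v\in\cV(y)$ have $v_{22}\ne0$.

Take such a $y$, and suppose that $v\in\cV(y)$ has norm at most $\e$. The numbers $c_n:=\|v\cdot a_{-n}\|\,\phi(ya_{-n})$ satisfy $c_n\ge e^n|v_{22}|$ and $c_n\le e^2c_{n-1}$. So there is a least $n\ge0$ with $c_n\ge\kappa$. If $n=0$, then $y\in E_0$. If $n\ge1$, then $c_n\le e^2\kappa$, and the vector $v\cdot a_{-n}$ shows that $ya_{-n}\in E_n$. Thus $Y(\cV,\e)\subset\bigcup_{n\ge0}E_na_n$ up to a null set, and the claim follows from the invariance of $m_Y$.

\medskip
\noindent{\bf Claim B.} For every $y\in Y_0$,
\[
\sum_{n\ge1}\lambda_y\{r:yu_r\in E_n\}\ll\frac{N\sY}{s}\,(\e\phi(y))^s.
\]

Put $\theta:=\e\phi(y)$. If $|r|\le1$ and $yu_r\in E_n$, then \eqref{En} holds at $yu_r$ for a vector $v\cdot u_r$ with $v\in\cV(y)$. As $|u_r|\le3$, we obtain
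\[
\kappa/9\le\|v\|\,\phi(y)<1\qquad\text{and}\qquad\|v\cdot u_ra_n\|\le\e.
\]
The first condition involves neither $r$ nor $n$, and by \eqref{few} at most $N$ vectors $v$ satisfy it. Fix one of them; then $\e/\|v\|\ll\theta$. By \eqref{norm}, the second condition forces $e^{-n}\le3\e/\|v\|\ll\theta$. By Lemma \ref{quad}, it also confines $r$ to two intervals of length $\ll(\theta e^{-n})^{1/2}$. By Lemma \ref{avg}(2), the contribution of $v$ to the sum is therefore
\[
\ll\sY\sum_{n:\,e^{-n}\ll\theta}(\theta e^{-n})^{s/2}\ll\frac{\sY\,\theta^s}{1-e^{-s/2}}\ll\frac{\sY}{s}\,\theta^s,
\]
which proves the claim.

\medskip
Integrating Claim B and using Lemma \ref{avg}(1), we get the required bound for $\sum_{n\ge1}m_Y(E_n)$. By Markov's inequality, $m_Y(E_0)\le\kappa^{-s}\e^s\int\phi^s\,dm_Y$. Claim A now finishes the proof.
\end{proof}

\section{Moments of the height function}\label{s:height}
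In this section, we apply the first exit lemma to horoballs.

For $x=[g]\in X$, define the \emph{height} $\omega(x)\ge1$ by letting $\log\omega(x)$ be the distance from $go$ to the complement of the union of the horoballs fixed in \S\ref{s:not}. Then $\omega(xg')\le|g'|\,\omega(x)$ for all $g'\in G$. If $\omega(x)>1$, then $\omega(x)=1/\tr(b\cdot g)$ for the unique $b\in\cB$ with $\tr(b\cdot g)<1$. If $M$ is convex cocompact, then $\omega\equiv1$.

\begin{lem}\label{moment}
For $0<s<\ds$, we have $\displaystyle\int\omega^s\,dm_Y\ll\frac{\sY}{\ds-s}$.
\end{lem}

\begin{proof}
For $y=[g]\in Y$, let $\cV(y):=\{2\Re(b\cdot g):b\in\cB\}$. The matrix $\Re(b\cdot g)$ is positive semidefinite with the same trace as $b\cdot g$, so
\[
0<\tr(b\cdot g)\le\|2\Re(b\cdot g)\|\le2\tr(b\cdot g).
\]
Thus $\cV$ is an equivariant family. Since the horoballs are disjoint, it satisfies \eqref{few} with $\phi\equiv1$ and $N=1$. Moreover, if $\omega(y)>T\ge1$, then $y\in Y(\cV,2/T)$. Proposition \ref{exit}, with exponent $\ds$, gives $m_Y\{\omega>T\}\ll\ds^{-1}\sY T^{-\ds}$. Hence
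\[
\int\omega^s\,dm_Y=1+s\int_1^\infty T^{s-1}\,m_Y\{\omega>T\}\,dT\ll\frac{\sY}{\ds-s}.\qedhere
\]
\end{proof}

\section{Counting nearby sheets}\label{s:sheets}
In this section, we verify \eqref{few} for the sheets of a non-elementary closed orbit $Z$. For $x\in X$, set
\[
W_Z(x):=\{w_0\cdot g^{-1}:g\in G,\ xg\in Z\}.
\]
If $Z=[g_Z]H$, then $W_Z([g])=w_0\cdot g_Z^{-1}\Gamma g$. So $W_Z(x)$ is countable, and $W_Z(xg)=W_Z(x)\cdot g$ for all $g\in G$.

\begin{lem}[Return lemma]\label{return}
For every $x\in X_0$, there is $t\in\br$ with $e^{|t|}\le2\omega(x)$ and $\pi(xa_t)\in K$.
\end{lem}

\begin{proof}
The geodesic of $x=[g]$ lies in $\core M$, so we can take $t=0$ if $\omega(x)=1$. Otherwise $\tr(b\cdot g)=1/\omega(x)$ for some $b\in\cB$. With $e^T=2\omega(x)$,
\[
\tr(b\cdot ga_T)+\tr(b\cdot ga_{-T})=(e^T+e^{-T})\tr(b\cdot g)>2.
\]
Hence $\tr(b\cdot ga_t)=1$ for some $|t|\le T$. The point $ga_to$ is then on the boundary of one of our disjoint open horoballs, and so belongs to none of them.
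\end{proof}

\begin{lem}[Number of sheets]\label{count}
Let $N_Z:=\tau_Z/\eta^2$. Then $N_Z\ge1$, and for every $x\in X_0$,
\[
\#\{w\in W_Z(x):2\omega(x)\|\Re w\|<\eta\}\le N_Z.
\]
\end{lem}

\begin{proof}
Let $x'=xa_t=[g']$ be given by Lemma \ref{return}. By \eqref{norm}, the map $w\mapsto w\cdot a_t$ injects the set in question into $\{w\in W_Z(x'):\|\Re w\|<\eta\}$. To an element $w=w_0\cdot g^{-1}$ of the latter set, associate the oriented plane $g'g\bH^2$. Distinct elements give distinct oriented planes. Each of these planes projects onto $\pi(Z)$ and, by \eqref{plane}, passes at distance less than $\eta$ from $g'o$. It therefore meets the open ball of radius $2\eta$ about $g'o$ in a set containing a disc of radius $\eta$, whose area exceeds $2\eta^2$.

This ball projects injectively into $Q$. Distinct planes intersect in a set of area zero, and each plane has two orientations. So there are at most $2\tau_Z/(2\eta^2)=N_Z$ such oriented planes.

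Finally, since $Z$ is non-elementary, there is a point $x\in Z\cap X_0$. For this point the set being counted contains $w_0$, so $N_Z\ge1$.
\end{proof}

\section{Isolation in measure and in distance}\label{s:final}
In this section, we prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider the equivariant family
\[
\cV_Z(y):=\{\Re w:w\in W_Z(y)\}-\{0\}.
\]
By Lemma \ref{count}, it satisfies \eqref{few} with $\phi=2\omega/\eta$ and $N=N_Z$. Proposition \ref{exit} gives
\begin{equation}\label{short}
m_Y(Y(\cV_Z,\e))\ll\frac{\sY}{s}\,\e^s\,\tau_Z\int\omega^s\,dm_Y\qquad\text{for }0<s\le\ds,\ \e>0.
\end{equation}

Choose $c\ge1$ such that $\|w_0\cdot g^{-1}-w_0\|\le c\,d(e,g)$ whenever $d(e,g)\le1$. Suppose that $\e\le1/c$ and $y\in Y\cap B(Z,\e)$. Then $yg\in Z$ for some $g$ with $d(e,g)\le\e$, and $w:=w_0\cdot g^{-1}\in W_Z(y)$ satisfies
\[
\|\Re w\|\le\|w-w_0\|\le c\e\le1.
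\]
If $\Re w=0$, then $w=\pm w_0$ because $\det w=-1$, and the last inequality excludes $-w_0$. But $w=w_0$ would give $g\in H$ and hence $Y=Z$. So $\Re w\in\cV_Z(y)$, and we have shown that $Y\cap B(Z,\e)\subset Y(\cV_Z,c\e)$.

Thus $m_Y(Y\cap B(Z,\e))$ is $\ll$ the right side of \eqref{short} when $\e\le1/c$. The same holds trivially when $\e>1/c$, since $\tau_Z\ge\eta^2$ by Lemma \ref{count}. The first assertion now follows from Lemma \ref{moment}. For the second, take $s=\ds$ and recall that $\omega\equiv1$.
\end{proof}

To pass from measure to distance, note that right translations by elements of the compact set $B_H(1)$ preserve $Z$, and are $c'$-Lipschitz on $X$ for some $c'$ depending only on the metric. Hence
\begin{equation}\label{ball}
B_Y(y,1)\subset B\big(Z,c'd(y,Z)\big)\qquad\text{for all }y\in Y.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\alpha=\alpha_{Y,s}$. As $\ds-s\le\min\{2s,1\}$ and $\sY\ge2$, we have
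\[
\frac{\sY^2}{s(\ds-s)}\le2\Big(\frac{\sY}{\ds-s}\Big)^2\le2\alpha^2\qquad\text{and}\qquad\alpha\ge2^{1/(2s)}.
\]
Since $\tau_Z\le\tarea Z$, Theorem \ref{sharp} gives (2), for every $\e>0$.

Now let $\e\le1$ and $y\in Y\cap X_\e$. By \eqref{ball} and (2), there is $C\ge2$, depending only on $\Gamma$, such that
\[
v_{Y,\e}\le m_Y(B_Y(y,1))\le C\alpha^2\,d(y,Z)^s\,\tarea Z.
\]
To obtain (1), it remains to see that $C^{-1/s}\gg\alpha^{-1/s}$. This is clear if $\alpha\ge C$. If $\alpha<C$, then $1/s\le2\log_2C$, and so $C^{-1/s}\gg1\ge\alpha^{-1/s}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
In this case $\ds=1$ and $\nu_p$ is a multiple of the visual measure at $p$, so that $\sY=2$. Moreover $\tau_Z\ll\Vol Z$, and $m_Y(B_Y(y,1))\gg1/\Vol Y$ for all $y\in Y$. The bound on the measure is thus the second assertion of Theorem \ref{sharp}, and the bound on the distance follows from it by \eqref{ball}.
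\end{proof}

\begin{rmk}
As in \cite[\S10]{MO}, one can also separate two sheets of the same orbit, because \eqref{short} holds for $Z=Y$. Suppose that $y,yg\in Y$, where $g\notin H$ and $d(e,g)\le1/c$. For every $h\in B_H(1)$, the vector $\Re(w_0\cdot g^{-1})\cdot h$ belongs to $\cV_Y(yh)$ and has norm $\ll d(e,g)$. Hence, for $\ds/3\le s<\ds$,
\[
m_Y(B_Y(y,1))\ll\alpha_{Y,s}^2\,d(e,g)^s\,\tarea Y.
\]
\end{rmk}

\end{document}
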